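\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}

\title{Relative Node Polynomials by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~Block's theorem on relative node polynomials.

The theorem concerns the number of $\delta$-nodal plane curves with
prescribed contact with a line. Up to an explicit factor, this number is a
polynomial of degree $3\delta$ in the contact data, as soon as at least
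$\delta$ of the contact points are free to move. We derive this, threshold
included, from the Caporaso--Harris recursion by one induction on $\delta$.
The induction closes because a rational function with integer values at the
large integers is a polynomial.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

The number of reduced, possibly reducible, complex plane curves of degree
$d$ that have $\delta$ nodes and contain $\frac{d(d+3)}{2}-\delta$ given
general points is called the \emph{Severi degree} $N^{d,\delta}$.
Recursions for these numbers were found by Z.~Ran~\cite{Ran} in 1989 and by
L.~Caporaso and J.~Harris~\cite{CH} in 1996. In 2009, S.~Fomin and
G.~Mikhalkin~\cite{FM} proved that $N^{d,\delta}$ is a polynomial in $d$ for
$d\ge 2\delta$, which settled a conjecture of P.~Di~Francesco and
C.~Itzykson~\cite{DI}. The range was enlarged to $d\ge\delta$ by
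F.~Block~\cite{B1}, and to $d\ge\lceil\delta/2\rceil+1$ by S.~Kleiman and
V.~Shende~\cite{KS}.

Now fix a line $L$. By a \emph{sequence} we mean a finitely supported
sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ of non-negative integers. We
write $e_k$ for the $k$th unit sequence, and put
\[
|\alpha|\eqdef\sum_i\alpha_i,\qquad
I\alpha\eqdef\sum_i i\alpha_i,\qquad
I^\alpha\eqdef\prod_i i^{\alpha_i},\qquad
\alpha!\eqdef\prod_i\alpha_i!.
\]
Given sequences $\alpha$ and $\beta$, let $d=I\alpha+I\beta$. Consider the
reduced $\delta$-nodal curves of degree $d$ that meet $L$ with multiplicity
$i$ at $\alpha_i$ assigned general points and at $\beta_i$ unassigned
points, for each $i$. The \emph{relative Severi degree}
$N^\delta_{\alpha,\beta}$ counts those that pass through
$\binom{d+1}{2}-\delta+|\beta|$ general points of the plane. In particular,
$N^{d,\delta}=N^\delta_{0,de_1}$. All $\alpha_i$ and $\beta_i$ are given
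degree~$1$, so $d$ and $|\beta|$ are linear forms. The purpose of this paper
is to give a simple proof of the following theorem.

\begin{theorem}[{F.~Block \cite{B2}}]
\label{thm:main}
Let $\delta\ge1$. There is a polynomial $N_\delta(\alpha;\beta)$ of total
degree $3\delta$, defined by an explicit combinatorial rule, such that
\begin{equation}
\label{eqn:main}
N^\delta_{\alpha,\beta}
=I^\beta\,\frac{(|\beta|-\delta)!}{\beta!}\,N_\delta(\alpha;\beta)
\qquad\text{whenever }|\beta|\ge\delta .
\end{equation}
\end{theorem}

Two further properties of the \emph{relative node polynomial} $N_\delta$,
also due to Block~\cite{B2}, come out of the same induction. The first
explains why the number of variables need not be specified.

\begin{proposition}
\label{prop:shape}
The polynomial $N_\delta$ lies in
$R_\delta\eqdef\QQ[d,|\beta|,\alpha_1,\dots,\alpha_\delta,
\beta_1,\dots,\beta_\delta]$, and its homogeneous part of highest degree is
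$\frac{3^\delta}{\delta!}d^{2\delta}|\beta|^\delta$.
\end{proposition}

The proof in \cite{B2} passes through tropical curves to marked floor
diagrams, cuts these into templates and extended templates, and counts
linear extensions of the resulting posets. The threshold $|\beta|\ge\delta$
then requires estimates for both kinds of templates, as well as the
threshold theorem of~\cite{B1}. The theorem has since been extended to
refined counts by Block and L.~G\"ottsche~\cite{BG} and to other toric
surfaces by Y.~Ding and D.~Ni~\cite{DN}, again by means of floor diagrams.
Y.-J.~Tzeng~\cite{Tz} used algebraic cobordism and Hilbert schemes to obtain
universal polynomials for a fixed tangency type, under an ampleness
hypothesis that depends on the type.

Our only external input is the Caporaso--Harris recursion, which takes the
place of the tropical correspondence theorem. We iterate it until the degree
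has dropped by one in every term. One of the terms is then a multiple of
$N^{d-1,\delta}$, and all the others involve fewer nodes, so that induction
applies to them. The special case $\alpha=0$, $\beta=de_1$ of this identity
is a difference equation for $N^{d,\delta}$, which takes care of the
exceptional term. No graphs appear, and the threshold needs no separate
estimates. The polynomiality of $N^{d,\delta}$ for $d\ge\delta$ is proved
along the way.

The idea of reading off polynomiality from a degeneration formula is not new,
and the closest precedent we know is the work of Y.~Choi~\cite{Choi}. He
remarked \cite[Remark~4.1]{Choi} that Ran's recursion makes the counts with a
fixed tangency type polynomial in $d$, and he used that recursion to find the
two leading coefficients of $N^{d,\delta}$. Steps~1 and~3 of our proof are in
this spirit. What we add is a form of the recursion in which the dependence
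on all the $\alpha_i$ and $\beta_i$ is explicit
(Proposition~\ref{prop:decomposition}), and an integrality argument that
lets \eqref{eqn:main}, with its threshold, serve as its own induction
hypothesis (Lemma~\ref{lem:weights}).

Section~\ref{sec:CH} recalls the recursion, and
Section~\ref{sec:decomposition} iterates it. Theorem~\ref{thm:main} and
Proposition~\ref{prop:shape} are proved in Section~\ref{sec:proofs}.
Appendix~\ref{app:examples} carries out the construction for $\delta\le2$.

\section{The Caporaso--Harris Recursion}
\label{sec:CH}

Let $(x)_k=x(x-1)\cdots(x-k+1)$, with $(x)_0=1$. For a sequence $a$, let
$\binom{\alpha}{a}=\prod_i(\alpha_i)_{a_i}/a_i!$. This is a polynomial of
degree $|a|$ in $\alpha$, and it vanishes at a sequence $\alpha$ unless
$a\le\alpha$ component-wise. We set $N^\delta_{\alpha,\beta}=0$ for
$\delta<0$. In degree $0$ we count the empty curve, so $N^0_{0,0}=1$ and
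$N^\delta_{0,0}=0$ for $\delta\ne0$. All relative Severi degrees are
integers.

\begin{theorem}[{\cite[Theorem~1.1]{CH}}]
\label{thm:CH}
If $d=I\alpha+I\beta\ge1$, then
\begin{equation}
\label{eqn:CH}
N^\delta_{\alpha,\beta}
=\sum_{k:\,\beta_k>0}k\,N^\delta_{\alpha+e_k,\,\beta-e_k}
+S^\delta_{\alpha,\beta},
\end{equation}
where
\begin{equation}
\label{eqn:S}
S^\delta_{\alpha,\beta}\eqdef\sum_{a,\gamma}
I^\gamma\binom{\alpha}{a}\binom{\beta+\gamma}{\beta}
N^{\delta-(d-1-|\gamma|)}_{a,\,\beta+\gamma},
\end{equation}
the sum running over all sequences $a,\gamma$ with
$Ia+I\beta+I\gamma=d-1$.
\end{theorem}

In the notation of \cite{CH}, we have $a=\alpha'$ and $\gamma=\beta'-\beta$.
For $d=1$ the formula reads
$N^\delta_{0,e_1}=N^\delta_{e_1,0}=N^\delta_{0,0}$, which says that two
points lie on exactly one line, and that this line has no nodes.

\section{Decomposition of Relative Severi Degrees}
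\label{sec:decomposition}

In this section, we eliminate the first sum from \eqref{eqn:CH} and index
the remaining terms by data that do not depend on $d$.

\begin{definition}
A \emph{profile} is a triple $\tau=(a,b,c)$ of sequences with $c_1=0$. Its
\emph{cogenus} is $t\eqdef Ia+Ib+Ic-|c|$.
\end{definition}

Since $Ic-|c|=\sum_{i\ge2}(i-1)c_i$, there are finitely many profiles of
each cogenus, and
\begin{equation}
\label{eqn:size}
|a|+|b|+|c|\le t .
\end{equation}
Given a profile $\tau$ and an integer $d\ge1$, put $n\eqdef d-1-t-|c|$. If
$n\ge0$, the \emph{weight} of $\tau$ is
\begin{equation}
\label{eqn:weight}
F^\delta_\tau(d)\eqdef
\frac{I^c}{I^b}\,\frac{(b+\gamma)!}{\gamma!}\,N^{\delta-t}_{a,\,b+\gamma},
\qquad\text{where }\gamma=c+ne_1 .
\end{equation}
If $n<0$, we set $F^\delta_\tau(d)=0$. In both cases
$I^bF^\delta_\tau(d)$ is an integer.

\begin{example}
\label{ex:profiles}
The only profile of cogenus $0$ is $(0,0,0)$, and its weight is
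$N^{d-1,\delta}$. The profiles of cogenus $1$ are $(e_1,0,0)$, $(0,e_1,0)$
and $(0,0,e_2)$.
\end{example}

\begin{proposition}
\label{prop:decomposition}
If $|\beta|\ge\delta\ge0$ and $d=I\alpha+I\beta\ge1$, then
\begin{equation}
\label{eqn:decomposition}
\frac{\beta!}{I^\beta}\,N^\delta_{\alpha,\beta}
=\sum_{\tau:\ t\le\delta}(|\beta|-|b|)!\,
\binom{\beta}{b}\binom{\alpha+\beta-b}{a}F^\delta_\tau(d).
\end{equation}
\end{proposition}

\begin{proof}
Substitute \eqref{eqn:CH} into its own first sum until only terms
$S^\delta$ remain. For $b\le\beta$, there are
$(|\beta|-|b|)!/(\beta-b)!$ ways to go from $\beta$ to $b$ by subtracting
one unit sequence at a time, and along each of them the factors $k$ multiply
to $I^{\beta-b}$. Hence
\[
\frac{\beta!}{I^\beta}\,N^\delta_{\alpha,\beta}
=\sum_{b\le\beta}(|\beta|-|b|)!\,\binom{\beta}{b}\,
\frac{b!}{I^b}\,S^\delta_{\alpha+\beta-b,\,b}.
\]
Expand $S^\delta_{\alpha+\beta-b,\,b}$ by \eqref{eqn:S}, and write
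$\gamma=c+\gamma_1e_1$ with $c_1=0$. For the profile $\tau=(a,b,c)$, the
condition $Ia+Ib+I\gamma=d-1$ says that $\gamma_1=n$. It gives
$d-1-|\gamma|=t$, so only profiles with $t\le\delta$ contribute. As
$I^\gamma=I^c$, we obtain
\[
\frac{b!}{I^b}\,S^\delta_{\alpha+\beta-b,\,b}
=\sum_{a,c:\ t\le\delta}\binom{\alpha+\beta-b}{a}F^\delta_{(a,b,c)}(d).
\]
Finally, the restriction $b\le\beta$ may be dropped: $\binom{\beta}{b}$
vanishes when it fails, and $(|\beta|-|b|)!$ is still defined because
$|b|\le t\le\delta\le|\beta|$.
\end{proof}

\section{Integrality and Polynomiality}
\label{sec:proofs}

Two lemmas precede the proof of the theorem. The first is classical (see,
for example, \cite[Part~VIII]{PS}).

\begin{lemma}
\label{lem:integer}
If $f\in\QQ(x)$ takes integer values at all large integers, then
$f\in\QQ[x]$.
\end{lemma}

\begin{proof}
Write $f=p+g$ with $p\in\QQ[x]$ and $g(x)\to0$ as $x\to\infty$. Let $q$ be a
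common denominator of the coefficients of $p$. The values of $qg=qf-qp$ at
large integers are integers that tend to $0$, so they are eventually $0$.
Thus $g=0$.
\end{proof}

For $\delta\ge0$, let $\mathrm H_\delta$ be the following statement:
\emph{there is a polynomial $N_\delta\in R_\delta$ that satisfies
\eqref{eqn:main} and whose part of highest degree is
$\frac{3^\delta}{\delta!}d^{2\delta}|\beta|^\delta$.}

\begin{lemma}
\label{lem:weights}
Let $\tau=(a,b,c)$ be a profile of cogenus $t\le\delta$, and assume
$\mathrm H_{\delta-t}$. Then there is a polynomial $f^\delta_\tau\in\QQ[d]$
such that $F^\delta_\tau(d)=f^\delta_\tau(d)$ for all $d\ge\delta+1$. Its
leading term is
\begin{equation}
\label{eqn:leading}
\frac{(I^c)^2}{c!}\,\frac{3^{\delta-t}}{(\delta-t)!}\,
d^{\,2(\delta-t)+|b|+|c|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=d-1-t-|c|$ as before, and let $m=d-1-\delta+|b|$. The difference
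$r=m-n=t+|b|+|c|-\delta$ does not depend on $d$, so we can define rational
functions of $d$ by
\[
\rho(d)\eqdef
\begin{cases}
(n+1)(n+2)\cdots(n+r)&\text{if }r\ge0,\\[1mm]
\big((m+1)(m+2)\cdots(m-r)\big)^{-1}&\text{if }r<0,
\end{cases}
\]
and
\begin{equation}
\label{eqn:f}
f^\delta_\tau(d)\eqdef
\frac{(I^c)^2}{c!}\,\rho(d)\,N_{\delta-t}(a;\,b+c+ne_1).
\end{equation}

Let $d\ge\delta+1$ be an integer. Then $m\ge0$, so $\rho$ has no pole at
$d$. If $n<0$, then $r>0$ and the product $\rho(d)=(n+1)\cdots m$ contains
the factor $0$. Thus $f^\delta_\tau(d)=0=F^\delta_\tau(d)$. If $n\ge0$, then
$\rho(d)=m!/n!$, and $\gamma=c+ne_1$ satisfies
\[
|b+\gamma|-(\delta-t)=m\ge0 .
\]
This is exactly the threshold in $\mathrm H_{\delta-t}$, which therefore
gives
\[
N^{\delta-t}_{a,\,b+\gamma}
=I^bI^c\,\frac{m!}{(b+\gamma)!}\,N_{\delta-t}(a;b+\gamma).
\]
Inserting this into \eqref{eqn:weight} and using $\gamma!=c!\,n!$, we again
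find $F^\delta_\tau(d)=f^\delta_\tau(d)$.

In particular, $I^bf^\delta_\tau$ takes integer values at all large
integers. By Lemma~\ref{lem:integer}, $f^\delta_\tau$ is a polynomial.

At the point $(a;\,b+c+ne_1)$, the linear forms $I\alpha+I\beta$ and
$|\beta|$ take the values $d-1$ and $d-1-t+|b|$. Hence the last factor of
\eqref{eqn:f} has leading term
$\frac{3^{\delta-t}}{(\delta-t)!}d^{3(\delta-t)}$. Since $\rho(d)\sim d^r$
as $d\to\infty$, this yields \eqref{eqn:leading}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Proposition~\ref{prop:shape}]
We prove $\mathrm H_\delta$ by induction. Let $\delta\ge0$ and assume
$\mathrm H_{\delta'}$ for $0\le\delta'<\delta$; for $\delta=0$ this assumes
nothing. Lemma~\ref{lem:weights} then applies to every profile with
$1\le t\le\delta$, and we set
\begin{equation}
\label{eqn:E}
E_\delta(\alpha;\beta)\eqdef\sum_{\tau:\ 1\le t\le\delta}
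(|\beta|-|b|)_{\delta-|b|}\,
\binom{\beta}{b}\binom{\alpha+\beta-b}{a}f^\delta_\tau(d).
\end{equation}
These profiles have $a_i=b_i=0$ for $i>\delta$, so $E_\delta\in R_\delta$.
Divide \eqref{eqn:decomposition} by $(|\beta|-\delta)!$ and separate the
profile of cogenus $0$. For $|\beta|\ge\delta$ and $d\ge\delta+1$, this gives
\begin{equation}
\label{eqn:key}
\frac{\beta!}{I^\beta\,(|\beta|-\delta)!}\,N^\delta_{\alpha,\beta}
=(|\beta|)_\delta\,N^{d-1,\delta}+E_\delta(\alpha;\beta).
\end{equation}

\smallskip
{\bf Step 1: The non-relative case.} Put $\alpha=0$ and $\beta=de_1$. A
summand of \eqref{eqn:E} then vanishes unless $b$ and $a$ are multiples of
$e_1$. Since $(d-b_1)_{\delta-b_1}\binom{d}{b_1}=(d)_\delta/b_1!$, we have
the polynomial identity $E_\delta(0;de_1)=(d)_\delta\,Q_\delta(d)$, where
\begin{equation}
\label{eqn:Q}
Q_\delta(d)\eqdef
\sum_{\substack{\tau=(a_1e_1,\,b_1e_1,\,c)\\ 1\le t\le\delta}}
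\frac1{b_1!}\binom{d-b_1}{a_1}f^\delta_\tau(d).
\end{equation}
So \eqref{eqn:key} becomes $N^{d,\delta}=N^{d-1,\delta}+Q_\delta(d)$ for
$d\ge\delta+1$. Let $P_\delta\in\QQ[d]$ be the polynomial determined by
\begin{equation}
\label{eqn:P}
P_\delta(d)-P_\delta(d-1)=Q_\delta(d),\qquad
P_\delta(\delta)=N^{\delta,\delta}.
\end{equation}
Then $N^{d,\delta}=P_\delta(d)$ for all $d\ge\delta$.

\smallskip
{\bf Step 2: The general case.} Define
\begin{equation}
\label{eqn:N}
N_\delta(\alpha;\beta)\eqdef
(|\beta|)_\delta\,P_\delta(d-1)+E_\delta(\alpha;\beta)\ \in R_\delta .
\end{equation}
Let $|\beta|\ge\delta$. If $d\ge\delta+1$, then \eqref{eqn:main} follows
from \eqref{eqn:key} and Step~1. Otherwise
$\delta\le|\beta|\le d\le\delta$, which forces $\alpha=0$ and
$\beta=\delta e_1$. In this case
\[
N_\delta(0;\delta e_1)
=\delta!\,\big(P_\delta(\delta-1)+Q_\delta(\delta)\big)
=\delta!\,P_\delta(\delta)=\delta!\,N^{\delta,\delta},
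\]
which is again \eqref{eqn:main}.

\smallskip
{\bf Step 3: The degree.} For $\delta=0$ the sums are empty and
$N_0=P_0=1$. Let $\delta\ge1$. By \eqref{eqn:leading} and \eqref{eqn:size},
we have $|a|+\deg f^\delta_\tau\le2\delta-t$. A profile of cogenus $t$
therefore contributes a term of degree at most $3\delta-t$ to $E_\delta$,
and of degree at most $2\delta-t$ to $Q_\delta$. In particular,
$\deg E_\delta<3\delta$. By \eqref{eqn:leading}, the three profiles of
cogenus $1$ in Example~\ref{ex:profiles} give $Q_\delta$ the leading term
\[
(1+1+4)\,\frac{3^{\delta-1}}{(\delta-1)!}\,d^{2\delta-1}
=2\delta\cdot\frac{3^\delta}{\delta!}\,d^{2\delta-1}.
\]
Thus $P_\delta$ has leading term $\frac{3^\delta}{\delta!}d^{2\delta}$. By
\eqref{eqn:N}, the part of highest degree of $N_\delta$ is
$\frac{3^\delta}{\delta!}d^{2\delta}|\beta|^\delta$. This proves
$\mathrm H_\delta$.
\end{proof}

\begin{remark}
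The combinatorial rule announced in Theorem~\ref{thm:main} consists of
\eqref{eqn:f}, \eqref{eqn:E} and \eqref{eqn:Q}--\eqref{eqn:N}. It builds
$N_\delta$ from $N_0,\dots,N_{\delta-1}$ by finite sums over profiles, that
is, over triples of partitions. The one constant of summation,
$N^{\delta,\delta}$, is computed from the empty curve by finitely many
applications of \eqref{eqn:CH}. In any finite number of variables, the pairs
of sequences with $|\beta|\ge\delta$ are Zariski dense. Hence
\eqref{eqn:main} determines $N_\delta$, and our polynomial coincides with
the sum over templates in~\cite{B2}.
\end{remark}

\appendix

\section{The First Two Relative Node Polynomials}
\label{app:examples}

The computations below are illustrations and are not used in the proof.

For $\delta=1$, formula \eqref{eqn:f} assigns the polynomials $1$, $d-1$ and
$4(d-2)$ to the profiles $(e_1,0,0)$, $(0,e_1,0)$ and $(0,0,e_2)$. Thus
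$Q_1(d)=6d-9$. Since $N^{1,1}=0$, we get $P_1(d)=3(d-1)^2$, and
\begin{align*}
N_1(\alpha;\beta)
&=3(d-2)^2|\beta|+(\alpha_1+\beta_1)|\beta|+(d-1)\beta_1+4(d-2)|\beta|\\
&=(3d^2-8d+4+\alpha_1+\beta_1)\,|\beta|+(d-1)\beta_1 ,
\end{align*}
in agreement with the appendix of \cite{B2}.

For $\delta=2$, there are twelve profiles of cogenus $1$ or $2$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c||c|c}
\tau&f^2_\tau(d)&\tau&f^2_\tau(d)\\ \hline
(e_1,0,0)&3(d-2)^2&(0,2e_1,0)&(d-1)(d-2)\\
(0,e_1,0)&3(d-1)(d-2)^2&(0,e_2,0)&d-2\\
(0,0,e_2)&12(d-1)(d-2)(d-3)&(e_1,0,e_2)&4(d-3)\\
(2e_1,0,0)&1&(0,e_1,e_2)&4(d-2)(d-3)\\
(e_2,0,0)&1&(0,0,2e_2)&8(d-3)(d-4)\\
(e_1,e_1,0)&d-2&(0,0,e_3)&9(d-3)
\end{array}
\]
The first entry shows the cancellation forced by Lemma~\ref{lem:integer}:
there $\rho(d)=1/(d-2)$, while $N_1(e_1;(d-2)e_1)=3(d-2)^3$. The table gives
$Q_2(d)=18d^3-81d^2+84d+12$. With $N^{2,2}=0$, we recover the classical
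formula
\[
P_2(d)=\tfrac32(d-1)(d-2)(3d^2-3d-11),
\]
and $N_2(\alpha;\beta)$ can be read off from \eqref{eqn:E} and
\eqref{eqn:N}.

\begin{thebibliography}{99}

\bibitem{B1}
F.~Block, \emph{Computing node polynomials for plane curves},
Math. Res. Lett. \textbf{18} (2011), 621--643; arXiv:1006.0218.

\bibitem{B2}
F.~Block, \emph{Relative node polynomials for plane curves},
J. Algebraic Combin. \textbf{36} (2012), 279--308; arXiv:1009.5063.

\bibitem{BG}
F.~Block and L.~G\"ottsche, \emph{Refined curve counting with tropical
geometry}, Compos. Math. \textbf{152} (2016), 115--151; arXiv:1407.2901.

\bibitem{CH}
L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus},
Invent. Math. \textbf{131} (1998), 345--392; arXiv:alg-geom/9608025.

\bibitem{Choi}
Y.~Choi, \emph{Severi degrees in cogenus 4}, preprint, 1996;
arXiv:alg-geom/9601013.

\bibitem{DI}
P.~Di~Francesco and C.~Itzykson, \emph{Quantum intersection rings}, in: The
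moduli space of curves, Birkh\"auser, Boston, 1995, 81--148.

\bibitem{DN}
Y.~Ding and D.~Ni, \emph{Universal polynomials for Gromov--Witten invariants
on toric surfaces}, preprint, 2026; arXiv:2610.35122.

\bibitem{FM}
S.~Fomin and G.~Mikhalkin, \emph{Labeled floor diagrams for plane curves},
J. Eur. Math. Soc. \textbf{12} (2010), 1453--1496; arXiv:0906.3828.

\bibitem{KS}
S.~Kleiman and V.~Shende, \emph{On the G\"ottsche threshold}, with an
appendix by I.~Tyomkin, 2012; arXiv:1204.6254.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and theorems in analysis II},
Springer, 1976.

\bibitem{Ran}
Z.~Ran, \emph{Enumerative geometry of singular plane curves},
Invent. Math. \textbf{97} (1989), no.~3.

\bibitem{Tz}
Y.-J.~Tzeng, \emph{Enumeration of singular varieties with tangency
conditions}, preprint, 2017; arXiv:1703.02513.

\end{thebibliography}

\end{document}
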